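\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Level sets of passive scalars and the $8/3$ law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\ge2$ and $0<\alpha<1$ we construct a divergence-free $C^\alpha$ velocity field on $\T^n$ with the following property. For every $L^2$ initial datum and every vanishing diffusivity limit of the advected scalar, at a.e.\ time a.e.\ nonempty level set has Hausdorff dimension exactly $n-\frac{1-\alpha}2$. For $n=3$ and $\alpha=\frac13$ this is the value $\frac83$ predicted by Constantin, Procaccia and Sreenivasan. We also prove lower bounds for the dimension of the level sets in an arbitrary H\"older flow with anomalous dissipation.
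\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the geometry of a scalar which is carried by a rough divergence-free velocity field $u$ and diffuses slightly:
\begin{equation}\label{e:AD}
\partial_t\theta^\kappa+u\cdot\nabla\theta^\kappa=\kappa\Delta\theta^\kappa\quad\text{on }[0,1]\times\T^n,\qquad \theta^\kappa(0)=\theta_0 .
\end{equation}
Constantin, Procaccia and Sreenivasan \cite{CPS} predicted that, if a turbulent velocity has H\"older exponent $\alpha$, then as $\kappa\downarrow0$ the level sets inside the turbulent region have dimension $n-s$, where
\[
s:=\frac{1-\alpha}2
\]
is the Obukhov--Corrsin exponent. In three dimensions Kolmogorov's value $\alpha=\frac13$ gives $\frac83$. For measurements and simulations, which are not unanimous, see \cite{SRM,CPS,ISSY}.

An upper bound follows from regularity alone. The next statement is contained in Theorems 1.1 and 1.3 of the paper \cite{DCM} by De Lellis, Chang and Mayboroda, which is our starting point. The H\"older case goes back to Federer.

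\begin{theorem}\label{t:upper}
Let $0<\beta<1$ and let $f$ be a continuous function on a cube of $\R^d$ which belongs to $C^\beta$ or to $W^{\beta,1}$. Then $\dim_H\{f=y\}\le d-\beta$ for a.e.\ $y$.
\end{theorem}

Matching lower bounds are known for random Fourier and wavelet series \cite{Kahane,DCM}, but these functions do not come from an equation. For \eqref{e:AD}, Constantin and Procaccia \cite{CP} derived the lower bound $n-1+\alpha+\beta$ for a scalar with H\"older exponent $\beta$, subject to some conditions on the limit $\kappa\downarrow0$. To our knowledge the predicted dimension has not been established for any flow. Our main theorem does so, with no hypothesis on the scalar.

\begin{definition}
We call $\theta$ a \emph{vanishing diffusivity limit} if there is a sequence $\kappa_q\downarrow0$ such that $\theta^{\kappa_q}(t)\rightharpoonup\theta(t)$ in $L^2$ for every $t$.
\end{definition}

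For bounded $u$, the Arzel\`a--Ascoli theorem extracts such a subsequence from any sequence of diffusivities tending to $0$. The limit is weakly continuous in time and solves the transport equation.

\begin{theorem}\label{t:main}
Let $n\ge2$ and $0<\alpha<1$. There are a divergence-free $u\in C^\alpha([0,1]\times\T^n)$ and a set $\mathcal T\subset(0,1]$ of full measure such that the following holds for every $\theta_0\in L^2(\T^n)$ and every vanishing diffusivity limit $\theta$.
\begin{itemize}
\item[(a)] For $t>0$ there is $c(t)>0$ such that $\kappa\int_0^t\|\nabla\theta^\kappa\|_{L^2}^2\ge c(t)\|\theta_0-\int\theta_0\|_{L^2}^2$ for all $\kappa>0$.
\item[(b)] For $t\in\mathcal T$, the function $\theta(t)$ belongs to $C^\beta(\T^n)$ for every $\beta<s$.
\item[(c)] For $t\in\mathcal T$ and a.e.\ $y\in\R$,
\[
\dim_H\bigl(O\cap\{\theta(t)=y\}\bigr)=n-\frac{1-\alpha}2
\]
for every open set $O$ which meets $\{\theta(t)=y\}$.
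\end{itemize}
\end{theorem}

If $\theta_0$ is not constant then, by weak continuity, neither is $\theta(t)$ for small $t$, so (c) is not vacuous. Together with Theorem \ref{t:upper}, it also shows that for $t\in\mathcal T$ and $\beta>s$ the function $\theta(t)$ is not in $W^{\beta,1}$ of any cube on which it is nonconstant.

The field $u$ is an explicit cascade of shear flows in which one scale acts at a time. It is designed for the purpose, and we make no claim about the Navier--Stokes equations. Our second result concerns arbitrary flows and shows that the exponent is not an accident of the design. We denote the lower Minkowski dimension by $\underline{\dim}_M$.

\begin{theorem}\label{t:general}
Let $0<\alpha<1$ and let $u\in C^\alpha([0,1]\times\T^n)$ be divergence-free. Assume that continuous solutions $\theta^{\kappa_q}$ of \eqref{e:AD}, with $\kappa_q\downarrow0$, converge uniformly to $\theta\in L^\infty_tC^\beta_x$, where $0\le\beta<1$, and that $\kappa_q|\nabla\theta^{\kappa_q}|^2\rightharpoonup^\star D\neq0$ in $(0,1)\times\T^n$. Then the set
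\[
Y:=\Bigl\{y:\int(\theta(1)-y)_+<\int(\theta_0-y)_+\Bigr\}
\]
is open and nonempty, and the following holds.
\begin{itemize}
\item[(i)] For every $y\in Y$ there are uncountably many $t$ with $\underline{\dim}_M\{\theta(t)=y\}\ge n-1+\alpha+\beta$.
\item[(ii)] For a.e.\ $y\in Y$ the space-time level set satisfies
\[
n+1-\beta-\tfrac{2-\alpha}{1-\alpha}(1-\alpha-2\beta)\le\dim_H\{\theta=y\}\le n+1-\beta .
\]
\item[(iii)] For a.e.\ $(t,x)$ at which the absolutely continuous part of $D$ has positive density,
\[
n-1+\alpha+\beta\le\dim_H\{\theta(t)=\theta(t,x)\}\le n-\beta .
\]
\end{itemize}
\end{theorem}

The exponent $n-1+\alpha+\beta$ is that of \cite{CP}. Here it is obtained from compactness and anomalous dissipation only. For $n=3$, $\alpha=\frac13$ and $\beta=0$ it equals $\frac73$, the value proposed for turbulent interfaces in \cite{SRM}. As $\beta\uparrow s$ the two bounds in (ii) merge. Parts (i) and (ii) apply to the planar flows of Burczak, Sz\'ekelyhidi and Wu \cite[Theorem 1.1]{BSW}: for $\alpha<\frac13$ and $\beta<s$ they give $u\in C^\alpha$ and a sequence $\kappa_q$ along which every smooth nonconstant datum dissipates anomalously and stays bounded in $C^0_tC^\beta_x$. We do not know whether $D$ has an absolutely continuous part in any of the known examples.

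\subsection{Earlier work and ideas of the proofs}
Anomalous dissipation, in several cases with Obukhov--Corrsin regularity in some norm, is known for other flows \cite{DEIJ,CCS,AV,HCR,BSW,FM,DL}. The point of Theorem \ref{t:main} is therefore (c). Alternating shears go back to Pierrehumbert \cite{P}, and the idea that each scale acts as a diffusivity for the previous one is the fractal homogenization of Armstrong and Vicol \cite{AV}. We implement it with Bloch waves, as in periodic homogenization \cite{BLP}.

In our flow a shear of wavelength $\ell_j$ displaces the fluid by $A_j\gg\ell_j$, and so multiplies the area of a level set by $A_j/\ell_j$. The finer shears are tuned to erase these folds in about the time that separates two shears of wavelength $\ell_j$. Hence at a typical time the most recent folds of every scale are present, while the older ones are much weaker. Sections \ref{s:diss} and \ref{s:exp} turn this into a two-scale expansion which is local and exact up to negligible errors. In Section \ref{s:proof} we use it to grow a Cantor set inside the level set. The proof of Theorem \ref{t:general} combines a flux argument in the spirit of \cite{SRM,CP}, local bounds on $D$ akin to those of \cite{DDII}, Kruzhkov's doubling of variables, and the energy method of \cite{Kahane,DCM}.

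\section{The flow and preliminaries}

We write $\|\cdot\|$ for the $L^2$ norm and for operator norms on $L^2$. We set $e_k(x)=e^{2\pi \mathrm i k\cdot x}$ and denote the standard basis by $\be_1,\dots,\be_n$, with indices taken modulo $n$.

Let $\eta=\frac1{8n}$. Fix a real $\phi\in C^\infty(\T)$ with $|\phi|\le1$, whose support has measure at most $\eta$ and for which $|\hat\phi(1)|\ge\eta/2$. Three more parameters are chosen in this order: a small $\eps\le\eta/(16n)$, a large $L$, and a large integer $j_0$. Until the end of Section \ref{s:diss}, and unless otherwise stated, the constants $c,C$ depend only on $n$, $\phi$ and $\eps$.

\subsection{The flow}
Set
\begin{gather*}
\lambda_j=2^{j^2},\qquad \ell_j=\lambda_j^{-1},\qquad M_j=\lambda_{j+1}/\lambda_j=2^{2j+1},\qquad \sigma_j=s(1-j^{-1/2}),\\
A_{j+1}=\ell_jM_j^{-\sigma_j},\qquad \Lambda_{j+1}=\lambda_{j+1}A_{j+1}=M_j^{1-\sigma_j},\qquad N_j=\lceil LM_j^{2\sigma_j}\rceil .
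\end{gather*}
For the indices we use, $s/2\le\sigma_j<s$. The tuning mentioned in the introduction is
\begin{equation}\label{e:tuning}
L\le N_j\lambda_j^2A_{j+1}^2\le2L .
\end{equation}
Define the times $T_j$ and $\tau_j$, $j\geq j_0$, by
\[
T_{j_0}=2,\qquad \tau_j=M_j^{-2n-3}T_j,\qquad T_j=\tau_j+N_jT_{j+1}.
\]
A \emph{period} of generation $j$ is a time interval of length $T_j$, open on the left and closed on the right. It consists of a \emph{kick} of length $\tau_j$ followed by a \emph{tail}, which is divided into $N_j$ periods of generation $j+1$. There is a single period of generation $j_0$, and it starts at time $-\sum_j\tau_j>-1$. It opens with an infinite chain of adjacent kicks, which ends at time $0$.

Each kick of generation $j$ is divided into $n$ equal parts. In the $i$-th part we set
\[
u(t,x)=a(t)\,\phi(\lambda_jx_{i+1})\,\be_i ,
\]
where $a\ge0$ is a fixed smooth bump, rescaled to have compact support in that part and integral $A_j$. Outside the kicks we set $u=0$. The field $u$ is divergence-free, and during a period of generation $j$ it is $\ell_j$-periodic in each space variable. The following elementary lemma is proved in Appendix \ref{a:flow}.

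\begin{lemma}\label{l:flow}
If $j_0$ is large, then $u\in C^\alpha([0,1]\times\T^n)$ and $T_j\lambda_j^2\to\infty$. Moreover, the integral $B_j$ of $\|u(t)\|_\infty$ over a tail of generation $j$ satisfies
\[
B_j\le M_j^{-\alpha/2}A_j\le\eps A_j .
\]
\end{lemma}

\subsection{Bloch waves}
Fix $\kappa>0$. Let $U_j$, $F_j$ and $P_j$ be the solution operators of \eqref{e:AD} over a kick, a tail and a period of generation $j$. Thus
\[
P_j=F_jU_j,\qquad F_j=P_{j+1}^{N_j}.
\]
Let $\cH_j\subset L^2(\T^n)$ be the space of $\ell_j$-periodic functions and let $\cB_j=[-\lambda_j/2,\lambda_j/2)^n$. We write $\Pi$ for the orthogonal projection on the constants, and $f'=f-\Pi f$.

Let $S$ be the solution operator over an interval on which $u$ is $\ell_j$-periodic. For $k\in\mathbb C^n$, let $S(k)$ be the solution operator on $\cH_j$, over the same interval, of
\[
\partial_tf+u\cdot(\nabla+2\pi\mathrm i k)f=\kappa(\nabla+2\pi\mathrm i k)^2f .
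\]
It is an entire function of $k$ and a contraction for real $k$, and $S(0)$ commutes with $\Pi$ and fixes the constants. The space $L^2(\T^n)$ is the orthogonal sum of the spaces $e_k\cH_j$ with $k\in\Z^n\cap\cB_j$, and $S(e_kf)=e_kS(k)f$. Likewise, for $k\in\cB_j$, the space $\cH_j$ is the orthogonal sum of the spaces $e_\gamma\cH_{j+1}$ with $\gamma\in\lambda_j\Z^n$ and $k+\gamma\in\cB_{j+1}$, and
\begin{equation}\label{e:fibers}
P_{j+1}^m(k)(e_\gamma f)=e_\gamma P_{j+1}(k+\gamma)^mf\qquad\text{for }f\in\cH_{j+1}.
\end{equation}

\begin{lemma}\label{l:analytic}
Suppose that the interval has length $\tau$ and that $r\ge\int\|u(t)\|_\infty\,dt+\sqrt{\kappa\tau}$. Then $\|S(k)-S(0)\|\le C|k|r$ for all real $k$ and for all complex $k$ with $|k|r\le1$, where $C=C(n)$.
\end{lemma}

\begin{proof}
The energy inequality gives $\frac d{dt}\|f\|^2\le C(|k|\|u\|_\infty+\kappa|k|^2)\|f\|^2$. Hence $\|S(k)\|\le C$ for $|k|r\le1$, and the Schwarz lemma applies. For real $k$ with $|k|r>1$ the claim is trivial.
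\end{proof}

\subsection{One kick}
We drop the index $j$. Without diffusion, a kick sends $f$ to $f(x-AV(x))$, where
\begin{equation}\label{e:V}
V_n=\phi(\lambda x_1),\qquad V_i=\phi(\lambda x_{i+1}-\Lambda V_{i+1})\quad\text{for }i<n .
\end{equation}

\begin{lemma}\label{l:kick}
For every $\zeta\in\R^n$,
\begin{equation}\label{e:fullrank}
\max_i\bigl|\widehat{\zeta\cdot V}(\lambda\be_i)\bigr|\ge\frac{\eta}{4\sqrt n}|\zeta| .
\end{equation}
Assume moreover that $\kappa T\le A^2$ and $k\in\cB_j$, and set $d=\min\{1,|k|A\}$. Then, with constants independent of $\eps$,
\begin{equation}\label{e:kick}
\bigl\|U(k)1-e^{-2\pi\mathrm i Ak\cdot V}\bigr\|\le Cd/M\qquad\text{and}\qquad\|(U(k)1)'\|\ge cd .
\end{equation}
\end{lemma}

\begin{proof}
For $i<n$ the functions $V_{i+1},\dots,V_n$ do not depend on $x_{i+1}$. Hence $V_1,\dots,V_n$ are independent random variables on $\T^n$, each distributed like $\phi$. Also $V_i=\phi(\lambda x_{i+1})$ wherever $V_{i+1}=0$, so Fubini's theorem gives $\|V_i-\phi(\lambda x_{i+1})\|_{L^1}\le2\eta^2$. If $|\zeta_i|$ is maximal, we find
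\[
\bigl|\widehat{\zeta\cdot V}(\lambda\be_{i+1})\bigr|\ge|\zeta_i|\bigl(\tfrac\eta2-2n\eta^2\bigr)=\tfrac\eta4|\zeta_i| ,
\]
which proves \eqref{e:fullrank}.

At any time during the kick, the solution without diffusion which starts from $1$ has the form $f=e^{-2\pi\mathrm i Ak\cdot\tilde V}$, with $|\nabla\tilde V|\le C\lambda\Lambda^{n-1}$ and $|\nabla^2\tilde V|\le C\lambda^2\Lambda^{2n-2}$. Since $|k|\le C\lambda d$, we have $|(\nabla+2\pi\mathrm i k)^2f|\le C\lambda^2\Lambda^{2n}d$. By Duhamel's formula the first quantity in \eqref{e:kick} is at most
\[
C\kappa\tau\lambda^2\Lambda^{2n}d\le CM^{-2n-3}\Lambda^{2n+2}d\le Cd/M .
\]
Finally, by independence, the mean of $e^{-2\pi\mathrm i Ak\cdot V}$ is $\prod_i\varphi(Ak_i)$, where $\varphi(z)=\int_\T e^{-2\pi\mathrm i z\phi}$. As $\phi$ is smooth and nonconstant, $1-|\varphi(z)|^2\ge c\min\{1,z^2\}$. For large $z$ this follows from the Riemann--Lebesgue lemma on an interval where $\phi$ has nonzero derivative. The second inequality in \eqref{e:kick} follows, provided $j_0$ is large.
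\end{proof}

\section{Dissipation estimate}\label{s:diss}

The next proposition says that a tail averages the scalar over the cells of side $\ell_j$, up to a small error and however small the diffusivity is.

\begin{proposition}\label{p:diss}
For every $\kappa>0$ and every $j\ge j_0$,
\begin{equation}\label{e:D}
\|F_j(k)-\Pi F_j(k)\Pi\|\le\eps\qquad\text{on $\cH_j$, for all }k\in\cB_j .
\end{equation}
\end{proposition}

We prove it by downward induction on $j$, with the help of the following lemma. Set $\rho_j=A_j+\sqrt{\kappa T_j}$.

\begin{lemma}\label{l:period}
Assume \eqref{e:D} for some $j$ and $\kappa$, and write $P=P_j$ and $\rho=\rho_j$.
\begin{itemize}
\item[(i)] For $k\in\cB_j$ we have $\|P(k)^2\|\le\exp(-c\min\{1,|k|^2\rho^2\})$.
\item[(ii)] For complex $k$ with $|k|\rho\le c$, the operator $P(k)$ has a simple eigenvalue $z(k)$, with spectral projection $\Pi(k)$ and an eigenvector $\psi(k)$ of mean $1$. All three are holomorphic in $k$, and
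\[
\|\Pi(k)-\Pi\|+\|\psi(k)-1\|\le C|k|\rho,\qquad\|P(k)^m-z(k)^m\Pi(k)\|\le C2^{-m}.
\]
If $k$ is real, then $1-C|k|^2\rho^2\le|z(k)|\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On $\cH_j$ we have $\|(\nabla+2\pi\mathrm i k)f\|\ge2\pi|k|\|f\|$, so $\|P(k)\|\le e^{-4\pi^2\kappa T|k|^2}$. This settles the case $\kappa T>\eps^2A^2$.

Assume then that $\kappa T\le\eps^2A^2$ and $k\ne0$. Write $F=F(k)$, $U=U(k)$ and $d=\min\{1,|k|A\}$. In the rest of the proof of (i) the constants do not depend on $\eps$. The operators $(1-\Pi)F\Pi$ and $\Pi F(1-\Pi)$ vanish when $k=0$. By Lemmas \ref{l:flow} and \ref{l:analytic} their norms are at most $C\eps|k|A$, and by \eqref{e:D} they are at most $\eps$. So they are at most $C\eps d$. Since also $\|(1-\Pi)F(1-\Pi)\|\le\eps$, for small $\eps$ we get
\begin{equation}\label{e:energy}
\|(Ff)'\|\le C\eps d\|f\|+\eps\|f'\|,\qquad\|Ff\|^2\le(1+C\eps^2d^2)\|f\|^2-\tfrac12\|f'\|^2 .
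\end{equation}
Let $\|f\|=1$, and set $f_1=Ff$ and $f_2=Uf_1$. Suppose that $\|Ff_2\|^2\ge1-\eps^2d^2$. Then $\|f_1\|^2\ge1-\eps^2d^2$ as well, and the second inequality in \eqref{e:energy} gives $\|f'\|+\|f_2'\|\le C\eps d$. The first one now gives $\|f_1'\|\le C\eps d$, so the mean of $f_1$ has modulus at least $\frac12$. By \eqref{e:kick},
\[
\|f_2'\|\ge\tfrac12\|(U1)'\|-\|f_1'\|\ge cd-C\eps d .
\]
This is a contradiction if $\eps$ is small. Hence $\|P(k)^2\|^2\le\|FUF\|^2\le1-\eps^2d^2$, and (i) follows because $\rho\le2A$.

(ii) The operator $P(0)-\Pi=(F(0)-\Pi)U(0)$ has norm at most $\eps$. By Lemma \ref{l:analytic}, $\|P(k)-\Pi\|\le\frac18$ when $|k|\rho\le c$. The resolvent of $P(k)$ is therefore uniformly bounded on the circles $|z-1|=\frac14$ and $|z|=\frac12$, which enclose its spectrum. The contour integral over the first circle defines the rank-one projection $\Pi(k)$, and the one over the second gives the bound $C2^{-m}$. The other estimates follow from the Schwarz lemma. For real $k$ we have $|z(k)|\le1$ and $z(-k)=\overline{z(k)}$. So the linear term of $z$ at $0$ is purely imaginary, and $\operatorname{Re}z(k)\ge1-C|k|^2\rho^2$.
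\end{proof}

\begin{proof}[Proof of Proposition \ref{p:diss}]
Fix $\kappa$. By Duhamel's formula, $F_j(k)$ differs by at most $C\|u\|_\infty\sqrt{T_j/\kappa}$ from the corresponding operator with $u=0$. The latter commutes with $\Pi$, and on functions of mean zero it has norm at most $e^{-c\kappa T_j\lambda_j^2}$. Both quantities tend to $0$, so \eqref{e:D} holds for all $j$ which are large enough in terms of $\kappa$.

Assume now \eqref{e:D} for $j+1$, and let $k\in\cB_j$. We estimate $F_j(k)$ on each of the invariant subspaces in \eqref{e:fibers}. If $\gamma\ne0$, then $|k+\gamma|\ge\lambda_j/2$. By Lemma \ref{l:period}(i) and \eqref{e:tuning}, the norm of $F_j(k)$ on $e_\gamma\cH_{j+1}$ is at most $Ce^{-cL}$.

Let $\gamma=0$ and $\delta=|k|\rho_{j+1}$. If $\delta\ge N_j^{-1/4}$, then $\|P_{j+1}(k)^{N_j}\|\le C\exp(-cN_j^{1/2})$ by Lemma \ref{l:period}(i). Otherwise, by Lemma \ref{l:period}(ii), $P_{j+1}(k)^{N_j}$ is within $C(N_j^{-1/4}+2^{-N_j})$ of a multiple of $\Pi$. Since $N_j\ge L$, all these bounds are less than $\eps/2$ once $L$ is large. This proves \eqref{e:D} for $j$.
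\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(a)]
The interval $(0,t)$ contains two consecutive periods of some generation $j$. We apply Lemma \ref{l:period}(i) to the integer vectors $k\ne0$, and the bound $\|P_j(0)-\Pi\|\le\eps$ to $k=0$. This shows that $P_j^2$ has norm at most $e^{-cA_j^2}$ on functions of mean zero, for every $\kappa$. The claim follows from the energy identity.
\end{proof}

\section{Two-scale expansion}\label{s:exp}

A time $t>0$ which belongs to no kick lies in a period $(t_j,t_j+T_j]$ of every generation $j$. Define the integers $0\le m_j<N_j$ by
\[
t_{j+1}=t_j+\tau_j+m_jT_{j+1}.
\]

\begin{definition}
Such a time is \emph{regular} if $m_j\ge N_j/j^2$ for all large $j$. We let $\mathcal T\subset(0,1]$ be the set of times which are regular or belong to a kick.
\end{definition}

The inequality $m_j<N_j/j^2$ holds on a set of measure at most $2(j^{-2}+N_j^{-1})$. By the Borel--Cantelli lemma, $\mathcal T$ has full measure. The right endpoint of a period is regular, since there $m_j=N_j-1$ for all large $j$.

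From now on we fix a vanishing diffusivity limit $\theta$ and a regular time $t$. Constants may depend on $u$, $\theta$ and $t$, and $j$ is always large enough. We write $O(\lambda_j^{-\infty})$ for a quantity which decays faster than every power of $\lambda_j$. Let $\Pi_{\le j}$ be the Fourier projection on the frequencies with $|k|_\infty\le(j^3+\frac12)\lambda_j$, and set
\[
\Theta_j:=\Pi_{\le j}\,\theta(t_{j+1}).
\]
By weak continuity $\Theta_j\rightharpoonup\theta(t)$. Bernstein's inequality gives
\begin{equation}\label{e:Bernstein}
\|\partial^\mu f\|_\infty\le(j^4\lambda_j)^{|\mu|}\|f\|_\infty\qquad\text{for $f$ in the range of }\Pi_{\le j}.
\end{equation}

\begin{proposition}\label{p:exp}
There are real functions $\chi_\mu\in\Pi_{\le j}\cH_j$, depending on $j$, and $E_j$ in the range of $\Pi_{\le j}$, such that
\begin{equation}\label{e:exp}
\Theta_j=\Theta_{j-1}+\sum_{|\mu|\ge1}A_j^{|\mu|}\chi_\mu\,\partial^\mu\Theta_{j-1}+E_j ,
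\end{equation}
\begin{equation}\label{e:expbounds}
\|\chi_\mu\|_\infty\le C^{|\mu|}j^{2n},\qquad\|E_j\|_\infty=O(\lambda_j^{-\infty}).
\end{equation}
Moreover, the vector field $\chi=(\chi_{\be_1},\dots,\chi_{\be_n})$ satisfies
\begin{equation}\label{e:nondeg}
\|\nabla(\zeta\cdot\chi)\|_\infty\ge c\lambda_j|\zeta|\qquad\text{for all }\zeta\in\R^n .
\end{equation}
\end{proposition}

\begin{proof}
We fix $j$ and argue for $\kappa$ so small that $\sqrt{\kappa T_j}\le\min\{A_{j+1},M_j^{-\alpha/2}A_j\}$. Then $\rho_j\le2A_j$ and $\rho_{j+1}\le2A_{j+1}$. All constants are independent of $\kappa$.

\medskip
\emph{Step 1: the expansion.} We have $\theta^\kappa(t_j)=P_j^{m}f$, where $m=m_{j-1}$ and $\|f\|\le\|\theta_0\|$. Decompose $f=\sum e_kf_k$, with $k\in\Z^n\cap\cB_j$ and $f_k\in\cH_j$. Let $K$ be the set of frequencies retained by $\Pi_{\le j-1}$.

If $k\notin K$, then \eqref{e:tuning} and the regularity of $t$ give $m\min\{1,|k|^2A_j^2\}\ge L(j-1)^4$. Hence $\|P_j(k)^m\|=O(\lambda_j^{-\infty})$ by Lemma \ref{l:period}(i). If $k\in K$, then $|k|A_j\le Cj^3M_{j-1}^{-s/2}$ and Lemma \ref{l:period}(ii) applies. So $P_j(k)^mf_k$ differs from a multiple of $\psi(k)$ by at most $C2^{-m}\|f_k\|$, and $2^{-m}=O(\lambda_j^{-\infty})$. Taking means identifies the multiple. By orthogonality we obtain, in $L^2$,
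\[
\theta^\kappa(t_j)=\sum_{k\in K}\hat\theta^\kappa(t_j,k)\,e_k\psi(k)+O(\lambda_j^{-\infty}).
\]

Let $G=P_{j+1}^{m_j}$, so that $\theta^\kappa(t_{j+1})=GU_j\theta^\kappa(t_j)$. For $k\in K$, multiplication by $e_k$ commutes with $\Pi_{\le j}$ on $\cH_j$, because $|k|_\infty<\lambda_j/2$. Hence
\begin{equation}\label{e:Phi}
\Pi_{\le j}\theta^\kappa(t_{j+1})=\sum_{k\in K}\hat\theta^\kappa(t_j,k)\,e_k\Phi(k)+O(\lambda_j^{-\infty}),\qquad\Phi(k):=\Pi_{\le j}G(k)U_j(k)\psi(k).
\end{equation}
The map $\Phi$ is holomorphic and bounded in $L^2$ for $|k|\le c/A_j$, and $\Phi(0)=1$. Therefore
\[
\Phi(k)=1+\sum_{|\mu|\ge1}(2\pi\mathrm i A_jk)^\mu\chi_\mu,\qquad\|\chi_\mu\|\le C^{|\mu|}.
\]
The $\chi_\mu$ are real because $\Phi(-k)=\overline{\Phi(k)}$ for real $k$. Each has at most $(2j^3+1)^n$ Fourier modes, and the error in \eqref{e:Phi} has at most $\lambda_j^{2n}$. This gives the bounds \eqref{e:expbounds}, and \eqref{e:Phi} is the identity \eqref{e:exp} at diffusivity $\kappa$.

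\medskip
\emph{Step 2: the first corrector.} Let $|\zeta|=1$ and denote by a dot the derivative $(2\pi\mathrm i A_j)^{-1}\zeta\cdot\nabla_k$ at $k=0$. We write $U=U_j$ and $F=F_j$, and $o(1)$ refers to $j\to\infty$. By Lemmas \ref{l:flow} and \ref{l:analytic}, $\|\dot F\|+\|\dot G\|=o(1)$. By \eqref{e:kick}, $\dot U1=-\zeta\cdot V+o(1)$. Set $g=\dot U1+U(0)\dot\psi$. We differentiate the equation $z\psi=FU\psi$ and apply $1-\Pi$, which gives
\[
\dot\psi=(F(0)-\Pi)g+o(1).
\]
Since $\|F(0)-\Pi\|\le\eps$ and $\|\zeta\cdot V\|\le\sqrt n$, we find $\|\dot\psi\|\le2\sqrt n\,\eps\le\eta/(8\sqrt n)$. So $\|g\|\le C$, and by \eqref{e:fullrank} there is $\gamma=\lambda_j\be_i$ with $|\hat g(\gamma)|\ge\eta/(16\sqrt n)$.

Now $\zeta\cdot\chi=\dot\Phi=\Pi_{\le j}G(0)g+o(1)$. We have $|\gamma|\rho_{j+1}=o(1)$ and $m_j\to\infty$. By \eqref{e:fibers} and Lemma \ref{l:period}(ii) for generation $j+1$, whose eigenvalue we call $\tilde z$,
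\[
\widehat{\zeta\cdot\chi}(\gamma)=\tilde z(\gamma)^{m_j}\hat g(\gamma)+o(1),\qquad|\tilde z(\gamma)|^{m_j}\ge(1-C\lambda_j^2A_{j+1}^2)^{N_j}\ge e^{-CL}.
\]
Thus $|\widehat{\zeta\cdot\chi}(\gamma)|\ge c$, which implies \eqref{e:nondeg}.

\medskip
Finally, we let $\kappa=\kappa_q\downarrow0$. Since $j$ is fixed, all the functions above lie in a finite-dimensional space. Along a subsequence every $\chi_\mu$ converges, and so does the error. The identity and the bounds pass to the limit.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We keep the setting of the previous section and start with regularity.

\begin{lemma}\label{l:Holder}
The functions $\Theta_j$ converge to $\theta(t)$ in $C^\beta(\T^n)$ for every $\beta<s$.
\end{lemma}

\begin{proof}
Let $W_j=1+\|\nabla\Theta_j\|_\infty$. Since $j^4\lambda_{j-1}A_j\to0$, formulas \eqref{e:Bernstein}--\eqref{e:expbounds} give
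\[
\|\Theta_j-\Theta_{j-1}\|_\infty\le Cj^{2n}A_jW_{j-1},\qquad W_j\le Cj^{2n+4}\Lambda_jW_{j-1}.
\]
Now $j!=\lambda_j^{o(1)}$, $A_j=\lambda_j^{-1+o(1)}$ and $\prod_{l\le j}\Lambda_l=\lambda_j^{1-s+o(1)}$. Hence $\|\Theta_j-\Theta_{j-1}\|_\infty\le\lambda_j^{-s+o(1)}$. By \eqref{e:Bernstein} the $C^\beta$ norm of this difference is at most $\lambda_j^{\beta-s+o(1)}$, which is summable.
\end{proof}

The Cantor set will be built from points at which $\Theta_j$ crosses the level $y$ and is well approximated by its tangent plane. Set $p=2n+15$.

\begin{definition}
A point $x$ is \emph{$j$-transversal} for the level $y$ if $\Theta_j(x)=y$ and the number $g=|\nabla\Theta_j(x)|$ satisfies
\[
g\ge\lambda_j^{-n-1}\qquad\text{and}\qquad|\partial^\mu\Theta_j(x)|\le g\,(j^p\lambda_j)^{|\mu|-1}\quad\text{for all }\mu\ne0 .
\]
\end{definition}

The next two lemmas show that such points multiply at the right rate and that they exist for almost every level.

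\begin{lemma}\label{l:branch}
There are $J$ and $C$ with the following property. If $j>J$ and $x$ is $(j-1)$-transversal for $y$, then $B(x,\ell_{j-1}/2)$ contains at least $j^{-C}M_{j-1}^{n-s}$ points which are $j$-transversal for $y$ and at distance at least $3\ell_j$ from each other.
\end{lemma}

\begin{proof}
We drop the index $j$ from $A$, $\Lambda$, $\lambda$ and $\ell$, and set
\[
\zeta=\nabla\Theta_{j-1}(x),\qquad g=|\zeta|,\qquad\omega=j^p\lambda_{j-1},\qquad\delta=j^{-2n-9},\qquad r=\delta^3/\omega .
\]
The numbers $\omega A$, $\omega\ell$ and $\Lambda^{-1}$ are exponentially small in $j$. Expanding $\Theta_{j-1}$ in its Taylor series at $x$, we find that on $B=B(x,2r)$
\begin{equation}\label{e:local}
|\partial^\mu\Theta_{j-1}|\le2g\,\omega^{|\mu|-1}\quad(\mu\ne0),\qquad|\nabla\Theta_{j-1}-\zeta|\le C\delta^3g .
\end{equation}
Let $h=\zeta\cdot\chi$, which is $\ell$-periodic. Inserting \eqref{e:local} in \eqref{e:exp}, and using \eqref{e:Bernstein}, \eqref{e:expbounds} and the lower bound on $g$, we get
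\begin{equation}\label{e:rest}
\Theta_j=\Theta_{j-1}+Ah+R,\qquad|R|+\ell|\nabla R|\le\delta^2Ag\quad\text{on }B .
\end{equation}

By \eqref{e:nondeg} there are a point $w$ and a unit vector $e$ with $\partial_eh(w)\ge c_0\lambda g$, where $c_0>0$ is a constant. Since $\|\nabla^2h\|_\infty\le Cj^{2n+8}\lambda^2g$, we have
\begin{equation}\label{e:steep}
\partial_eh\ge\tfrac12c_0\lambda g\qquad\text{on the segment }I=\{w+ae:|a|\le\delta\ell\}.
\end{equation}
Consider the slab
\[
\Omega=\bigl\{z\in B(x,r):|\Theta_{j-1}(z)+Ah(w)-y|\le\delta^2Ag\bigr\}.
\]
We have $|Ah(w)|\le Cj^{2n}Ag$, which is much smaller than $rg$. By \eqref{e:local}, every line parallel to $\zeta$ which passes within $r/10$ of $x$ meets $\Omega$ in a segment of length at least $\delta^2A$. Thus $|\Omega|\ge c\,r^{n-1}\delta^2A$. A maximal $(2\sqrt n+3)\ell$-separated subset of $\Omega$ therefore has at least
\[
c\,r^{n-1}\delta^2A\lambda^n\ge j^{-C}M_{j-1}^{n-1}\Lambda\ge j^{-C}M_{j-1}^{n-s}
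\]
points. It remains to find a $j$-transversal point within $\sqrt n\,\ell$ of each $z\in\Omega$.

Translate $I$ by a vector of $\ell\Z^n$ so that it lies in $B(z,\sqrt n\,\ell)\subset B$. On this translate, \eqref{e:local} and \eqref{e:rest} give
\[
|\Theta_j-y-A(h-h(w))|\le3\delta^2Ag .
\]
By \eqref{e:steep}, at the two endpoints $A(h-h(w))$ has opposite signs and modulus at least $\frac12c_0\delta Ag$. So $\Theta_j(x')=y$ at some point $x'$ of the segment. There, by \eqref{e:rest} and \eqref{e:steep},
\[
g':=|\nabla\Theta_j(x')|\ge\tfrac14c_0\Lambda g\ge g\ge\lambda_j^{-n-1}.
\]
Finally, we differentiate \eqref{e:exp} with the Leibniz rule and use \eqref{e:local}. For $|\nu|\ge2$,
\[
|\partial^\nu\Theta_j(x')|\le Cj^{2n}Ag\,(2j^4\lambda)^{|\nu|}\le Cj^{2n+4}g'\,(2j^4\lambda)^{|\nu|-1}\le g'(j^p\lambda)^{|\nu|-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:seed}
Let $Q_0$ be a closed dyadic cube. For a.e.\ $y\in\theta(t,Q_0)$ and all large $j$, depending on $y$, the cube $Q_0$ contains a $j$-transversal point for $y$.
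\end{lemma}

\begin{proof}
Write $\lambda=\lambda_j$. Divide $Q_0$ into closed dyadic cubes $Q$ of side $r$, where $\frac12<nj^4\lambda r\le1$. Let $a_Q$ be the length of the interval $\Theta_j(Q)$.

Fix $Q$ with $a_Q\ge\lambda^{-n-1}$. Let $q=j^2$ and let $\mathsf P$ be the Taylor polynomial of $\Theta_j$ of degree $q$ at the center of $Q$. The $\Theta_j$ are uniformly bounded, so \eqref{e:Bernstein} gives, for all $\mu$,
\[
|\partial^\mu(\Theta_j-\mathsf P)|\le\frac{C}{(q+1)!}\bigl((q+1)j^4\lambda\bigr)^{|\mu|}\qquad\text{on }Q .
\]
Here $1/(q+1)!=O(\lambda^{-\infty})$. Markov's inequality states that $\|\partial_i\mathsf Q\|_{L^\infty(Q)}\le2q^2r^{-1}\|\mathsf Q\|_{L^\infty(Q)}$ for polynomials $\mathsf Q$ of degree at most $q$. Applying it repeatedly to $\mathsf P$ minus a constant, we obtain
\[
|\partial^\mu\Theta_j|\le2a_Q\,(4nj^8\lambda)^{|\mu|}\qquad\text{on $Q$, for all }\mu\ne0 .
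\]
Consequently every $x\in Q$ with $|\nabla\Theta_j(x)|\ge a_Q\lambda$ is $j$-transversal for the level $\Theta_j(x)$. Now join a minimum point and a maximum point of $\Theta_j$ in $Q$ by a segment. The part of the segment where $|\nabla\Theta_j|<a_Q\lambda$ is mapped to a set of measure at most $a_Q\lambda\sqrt n\,r\le j^{-4}a_Q$. Every other level in $\Theta_j(Q)$ has a $j$-transversal point.

The intervals $\Theta_j(Q)$ cover $\Theta_j(Q_0)$. In a minimal subcover no point belongs to more than two of them, so their lengths add up to at most $C$. The cubes with $a_Q<\lambda^{-n-1}$ contribute at most $r^{-n}\lambda^{-n-1}$ in total. Hence the levels in $\Theta_j(Q_0)$ without a $j$-transversal point in $Q_0$ form a set of measure at most $Cj^{-4}$. By Lemma \ref{l:Holder}, an interior point of $\theta(t,Q_0)$ belongs to $\Theta_j(Q_0)$ for all large $j$. We conclude by the Borel--Cantelli lemma.
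\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(b) and (c)]
Let first $t$ be regular. Then (b) is Lemma \ref{l:Holder}, and the upper bound in (c) follows from (b) and Theorem \ref{t:upper}.

For the lower bound we discard the null sets of Lemma \ref{l:seed} for all dyadic cubes. Let $y$ be a remaining level, and let the open set $O$ meet $\{\theta(t)=y\}$. Choose a closed dyadic cube $Q_0\subset O$ which meets this level set. Then choose $j_1>J$ and a $j_1$-transversal point $x_1\in Q_0$ with $\bar B(x_1,\ell_{j_1})\subset O$.

Iterating Lemma \ref{l:branch}, we obtain for each $j\ge j_1$ a family of closed balls of radius $\ell_j$, centered at $j$-transversal points. These balls are at distance at least $\ell_j$ from each other, and each ball of the $(j-1)$-th family contains at least $j^{-C}M_{j-1}^{n-s}$ balls of the $j$-th. Let $\mathcal C\subset O$ be the resulting Cantor set. Each of its points is a limit of points $x_j$ with $\Theta_j(x_j)=y$. Since $\Theta_j\to\theta(t)$ uniformly, $\mathcal C\subset\{\theta(t)=y\}$.

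Let $\mathfrak m$ be the probability measure on $\mathcal C$ which splits the mass of each ball equally among its children. A set $Z$ with $\ell_{j+1}\le\operatorname{diam}Z<\ell_j$ meets at most one ball of the $j$-th family, so
\[
\mathfrak m(Z)\le C(j!)^C\ell_j^{n-s}\le C(j!)^CM_j^n(\operatorname{diam}Z)^{n-s}.
\]
Since $(j!)^CM_j^n=\lambda_j^{o(1)}$, the mass distribution principle gives $\dim_H\mathcal C\ge n-s$.

Let finally $t>0$ belong to a kick. The left endpoint of this kick is the right endpoint either of a period or of a kick of the previous generation. The opening chain of kicks ends at time $0$, so after finitely many steps back we reach the right endpoint $t'>0$ of a period. The time $t'$ is regular and $u$ is smooth on $[t',t]$. Hence $\theta(t)$ is the composition of $\theta(t')$ with a smooth diffeomorphism, and it inherits (b) and (c).
\end{proof}

\section{General flows and proof of Theorem \ref{t:general}}

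In this section $u$, $\theta$ and $D$ are as in Theorem \ref{t:general}. Mollifying the transport equation in space at scale $h$ gives $|\theta(t+h,x)-\theta(t,x)|\le Ch^\beta$, so $\theta$ is $C^\beta$ in space-time. This and Theorem \ref{t:upper} give the upper bound in (ii).

By uniform convergence, $\partial_tf(\theta)+\dv(uf(\theta))=-f''(\theta)D$ for every $f\in C^2(\R)$. Approximating $(\,\cdot-y)_\pm$ by smooth convex functions, we find for every $y$ a nonnegative measure $D_y$, supported in $\{\theta=y\}$, such that
\begin{equation}\label{e:Tanaka}
\partial_t(\theta-y)_\pm+\dv\bigl(u\,(\theta-y)_\pm\bigr)=-D_y,\qquad D=\int_\R D_y\,dy .
\end{equation}
The mass of $D_y$ is $\int(\theta_0-y)_+-\int(\theta(1)-y)_+$, which is continuous in $y$. Hence $Y=\{y:D_y\ne0\}$ is open and nonempty. Since $\theta$ is continuous, $D_y$ gives no mass to time slices.

\subsection{Two estimates}
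Let $K=3[u]_\alpha+1$.

\begin{lemma}\label{l:tube}
Let $r$ be small, $h=r^{1-\alpha}/K$, and let $E\subset\T^n$ be closed. Then, for all $t$ and $y$,
\[
D_y([t,t+h]\times E)\le Cr^\beta\,\bigl|\{x:\dist(x,E)\le Ch,\ \dist(x,\{\theta(t)=y\})\le6r\}\bigr| .
\]
\end{lemma}

\begin{proof}
Let $X$ be an integral curve of $u$ with $X(t)=x$. Let $\xi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,2r]$ and to $0$ on $[3r,\infty)$. For $t\le t'\le t+h$, the function
\[
\varphi(t',z)=\xi\bigl(|z-X(t')|+Kr^\alpha(t'-t)\bigr)
\]
satisfies $(\partial_{t'}+u\cdot\nabla)\varphi\le0$, and it equals $1$ on the tube $\{|z-X(t')|\le r\}$. Testing \eqref{e:Tanaka} with $\varphi$, we see that the $D_y$-measure of the tube is at most
\[
\min_\pm\int_{B(x,3r)}(\theta(t)-y)_\pm .
\]
This vanishes unless $B(x,3r)$ meets $\{\theta(t)=y\}$, and it is always at most $Cr^{n+\beta}$.

Choose one tube for each point $x$ of a maximal $r/2$-separated set. Every point of $[t,t+h]\times\T^n$ lies on an integral curve, by Peano's theorem. Two integral curves which start within $r/2$ of each other stay within $r$ for a time $h$. So the tubes cover the slab, and those which meet $[t,t+h]\times E$ start within $Ch$ of $E$. The balls $B(x,3r)$ have bounded overlap, and the claim follows by summation.
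\end{proof}

\begin{lemma}\label{l:doubling}
For $0\le\tau\le r\le\frac18$ and $\delta>0$,
\[
\int_{(\tau,1)\times\T^n}\bigl|\{x'\in B(x,r):|\theta(t-\tau,x')-\theta(t,x)|\le\delta\}\bigr|\,dD(t,x)\le C\delta\,r^{n-1+\alpha+\beta}.
\]
\end{lemma}

\begin{proof}
The function $w=\theta^\kappa(t,x)-\theta^\kappa(t-\tau,x')$ solves the advection-diffusion equation on $\T^{2n}$ with velocity $(u(t,x),u(t-\tau,x'))$. Let $f\in C^2$ be convex, with $0\le f(w)\le2|w|$ and $f''\ge\delta^{-1}$ on $[-\delta,\delta]$. Let $\varphi=\varphi(x-x')$ be a smooth cutoff with $\mathbf 1_{B(0,r)}\le\varphi\le\mathbf 1_{B(0,2r)}$ and $|\nabla\varphi|\le C/r$. Testing the equation for $f(w)$ with $\varphi$ gives
\[
\int\varphi f''(w)\,\kappa|\nabla\theta^\kappa(t,x)|^2\le\int_{t=\tau}\varphi f(w)+\int f(w)\bigl(|u(t,x)-u(t-\tau,x')||\nabla\varphi|+2\kappa|\Delta\varphi|\bigr).
\]
Let $\kappa=\kappa_q\downarrow0$. On the support of $\varphi$ the limit of $|w|$ is at most $Cr^\beta$ and the difference of the velocities is at most $Cr^\alpha$. So the limit of the right hand side is at most $Cr^{n-1+\alpha+\beta}$. Since $w$ converges uniformly, the lower limit of the left hand side is at least $\delta^{-1}$ times the integral in the statement.
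\end{proof}

\subsection{Proof of Theorem \ref{t:general}}
(i) Let $y\in Y$ and let $\bar D_y$ be the time marginal of $D_y$. It is nonzero and has no atoms. By the differentiation theorem for monotone functions, $\liminf_{h\downarrow0}\bar D_y([t,t+h])/h>0$ for $\bar D_y$-a.e.\ $t$, hence for uncountably many $t$. At such a time, Lemma \ref{l:tube} with $E=\T^n$ shows that the $6r$-neighborhood of $\{\theta(t)=y\}$ has volume at least $cr^{1-\alpha-\beta}$ for all small $r$. This proves (i).

\medskip
(ii) Let $z=(t,x)$ with $t>r$, and define $\ell$ by $\ell^{1-\alpha}=2Kr$. We apply Lemma \ref{l:tube} at time $t-r$, with radius $\ell$ and $E=\bar B(x,r)$. For the space-time ball $B(z,r)$ this gives
\[
D_y(B(z,r))\le C\ell^\beta\,\bigl|\{x'\in B(x,Cr):|\theta(t-r,x')-y|\le C\ell^\beta\}\bigr| .
\]
On the support of $D_y$ we have $y=\theta(z)$. By \eqref{e:Tanaka} and Lemma \ref{l:doubling},
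\[
\int_\R\int_{\{t>r\}}D_y(B(z,r))\,dD_y(z)\,dy\le C\ell^{2\beta}r^{n-1+\alpha+\beta}=Cr^d,\qquad d:=n-1+\alpha+\beta+\frac{2\beta}{1-\alpha}.
\]
Fix $d'<d$, multiply by $r^{-d'}$ and sum over dyadic $r$. For a.e.\ $y$ and $D_y$-a.e.\ $z$ we obtain $D_y(B(z,r))=O(r^{d'})$. By the mass distribution principle, $\dim_H\{\theta=y\}\ge d$ for a.e.\ $y\in Y$. The number $d$ is the lower bound in (ii).

\medskip
(iii) Let $E$ be a Borel set on which the density of the absolutely continuous part of $D$ is bounded below, and whose time slices $E_t$ have diameter less than $\frac18$. Countably many such sets cover the set in (iii). Fix $0<d'<n-1+\alpha+\beta$. Lemma \ref{l:doubling} with $\tau=0$, summed over dyadic $r$, gives
\[
\int_0^1\int_{E_t}\int_{E_t}\frac{\mathbf 1\{|\theta(t,x)-\theta(t,x')|\le2\delta\}}{|x-x'|^{d'}}\,dx\,dx'\,dt\le C\delta .
\]
Let $\mathfrak m^y_\delta$ be $(2\delta)^{-1}$ times the Lebesgue measure on $E_t\cap\{|\theta(t)-y|\le\delta\}$, and let $\mathcal I(\mathfrak m)=\iint|x-x'|^{-d'}d\mathfrak m\,d\mathfrak m$. By Fatou's lemma, for a.e.\ $t$,
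\[
\liminf_{\delta\downarrow0}\int_\R\mathcal I(\mathfrak m^y_\delta)\,dy<\infty .
\]
In particular the functions $y\mapsto\mathfrak m^y_\delta(\T^n)$ are bounded in $L^2$ along a sequence $\delta\downarrow0$. So the push-forward under $\theta(t)$ of the Lebesgue measure on $E_t$ is absolutely continuous. Together with Theorem \ref{t:upper} this gives the upper bound in (iii).

We can then disintegrate the Lebesgue measure on $E_t$ as $\int\mathfrak m^y\,dy$, with $\mathfrak m^y$ concentrated on $\{\theta(t)=y\}$. Lebesgue's differentiation theorem gives $\mathfrak m^y_\delta\rightharpoonup^\star\mathfrak m^y$ for a.e.\ $y$, as in \cite[Proposition 6.2]{DCM}. By lower semicontinuity and Fatou's lemma, $\mathcal I(\mathfrak m^y)<\infty$ for a.e.\ $y$. Moreover $\mathfrak m^{\theta(t,x)}\ne0$ for a.e.\ $x\in E_t$. A set which carries a nontrivial measure with $\mathcal I<\infty$ has Hausdorff dimension at least $d'$ \cite[Chapter 8]{Mattila}, and (iii) follows.\qed

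\appendix

\section{Proof of Lemma \ref{l:flow}}\label{a:flow}

We have $T_{j+1}\ge T_j/(4LM_j^{2\sigma_j})$ and $M_j^{-2\sigma_j}\ge M_j^{-2s}\,2^{4s\sqrt j}$. Hence, with constants depending on $L$ and $j_0$,
\[
T_j\ge c\,(4L)^{-j}\,2^{2sj^{3/2}}\,\ell_j^{1-\alpha}.
\]
Since $M_j$ grows only exponentially, this gives $\tau_j\ge cM_j\ell_j^{1-\alpha}$, and in particular $T_j\lambda_j^2\to\infty$. As $A_j\le M_j\ell_j$, during a kick of generation $j$ we have
\[
|u|\le CA_j/\tau_j\le C\ell_j^\alpha,\qquad|\nabla u|+|\partial_tu|\le C\ell_j^{\alpha-1}.
\]
So the $C^\alpha$ norms of the kicks are uniformly bounded. The kicks are disjoint, and $u$ vanishes at their endpoints and outside them. Therefore $u\in C^\alpha$.

Next,
\[
N_jA_{j+1}\le2L\ell_jM_j^s\qquad\text{and}\qquad A_j\ge\ell_jM_{j-1}^{1-s}\ge\tfrac14\ell_jM_j^{1-s},
\]
so that $N_jA_{j+1}\le8LM_j^{-\alpha}A_j$. If $j_0$ is large, we conclude that
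\[
B_j\le n\sum_{l>j}N_j\cdots N_{l-1}A_l\le16nLM_j^{-\alpha}A_j\le M_j^{-\alpha/2}A_j\le\eps A_j .
\]

\end{document}
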